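\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,bbm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbbm{R}}
\newcommand{\C}{\mathbbm{C}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\LU}{\overline{\cL(P)\cU(P)}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\rank}[1]{\mathrm{rank}\left[#1\right]}

\begin{document}

\title{Poset-refined majorization from two projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guterman and Wolf sharpened Ky Fan's majorization relation for two Hermitian matrices whose eigenvalues are labeled by a poset and whose change-of-basis matrix is a limit of LU-products over that poset. We give a short elementary proof of their theorem. The hypothesis bounds the rank of certain submatrices, the rank bound gives an inequality for two spectral projections, and integrating this inequality gives the theorem. Their two companion theorems on singular values of sums and products are also obtained in full generality. No exterior powers, no Golden--Thompson or Cordes inequality, and no linear programming are needed.
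\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This note concerns three relations of Guterman and Wolf \cite{GW}, which refine classical results of Ky Fan and Horn \cite[Ch.9]{MOA}:
\begin{equation}\label{eq:intro}
\begin{aligned}
\lambda(A+B)&\prec\lambda(D_{\alpha+\beta}),\\
\sigma(A+B)&\prec_w\lambda(D_{\alpha+\beta}),\\
\sigma(AB)&\prec_{\log}\lambda(D_{\alpha\beta}).
\end{aligned}
\end{equation}
Here $\alpha$ and $\beta$ are decreasing functions on a poset that list the eigenvalues or singular values of $A$ and $B$, and the diagonal matrices on the right carry their pointwise sum and product. The hypothesis is that the change-of-basis matrices are limits of LU-products over the poset. In \cite{GW}, the first relation is proved by applying the Golden--Thompson inequality to additive compound matrices, taking a limit, and analyzing the nonvanishing minors with the Cauchy--Binet formula. The second is deduced from the first, and the third uses exterior powers and Cordes' inequality. We derive all three from one rank bound (\Cref{lem:rank}), by integrating spectral projections.

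The closest precedents for this approach treat tensor products of positive matrices. Alhejji \cite[Sec.3]{Alh} reduces majorization for a sum of two matrices to majorization for sums of two projections, using a linear program and a combinatorial proof of its tightness for commuting matrices. Alhejji and Kelson-Packer \cite[Sec.3]{AKP} settle the projection problem for product bases through a dimension bound, which is equivalent to \Cref{lem:rank} in that case. The idea of passing to two projections is thus due to these works. Our contribution is that a single integral performs the reduction, that the dimension bound can be read off an LU-product for any poset, and that the same projections also handle $AB$.

\section{Preliminaries}\label{sec:prelim}

Our notation follows \cite{GW}. Throughout, $P$ is a poset with $d<\infty$ elements, $[d]\coloneqq\{1,\ldots,d\}$, and $I^c\coloneqq P\setminus I$. The submatrix of $M\in\C^{P\times P}$ with rows in $I$ and columns in $J$ is $M_{I,J}$, and $D_f$ is the diagonal matrix of a function $f:P\to\R$. The vectors $\lambda(M)$ and $\sigma(M)$ list eigenvalues and singular values in decreasing order, and $\lambda_{[k]}(M)$, $\sigma_{[k]}(M)$ are the sums of their first $k$ entries. For decreasingly ordered $u,v\in\R^d$, the relation $u\prec_w v$ means $\sum_{i\leq k}u_i\leq\sum_{i\leq k}v_i$ for all $k\in[d]$, and $u\prec v$ adds equality at $k=d$. For nonnegative vectors, $u\prec_{\log}v$ is defined like $u\prec v$, with products in place of sums.

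\subsection*{Partially ordered sets}
A subset $I\subseteq P$ is a \emph{down-set} if $z\leq x\in I$ implies $z\in I$. We call $f:P\to\R$ \emph{order-decreasing} if $f(z)\geq f(x)$ whenever $z\leq x$. In that case, every set $\{f>s\}\coloneqq\{x\in P\mid f(x)>s\}$ is a down-set. The triangular matrices over $P$ are
$$
\begin{aligned}
\cL(P)&\coloneqq\{L\in\C^{P\times P}\mid L_{xz}\neq0\Rightarrow z\leq x\},\\
\cU(P)&\coloneqq\{U\in\C^{P\times P}\mid U_{zy}\neq0\Rightarrow z\leq y\},
\end{aligned}
$$
and $\LU$ is the closure of the set of all products $LU$ with $L\in\cL(P)$, $U\in\cU(P)$.

\subsection*{Spectral projections}
All projections are orthogonal, and $X\leq Y$ means that $Y-X$ is positive semidefinite. Two orthonormal bases $(a_x)_{x\in P}$, $(b_y)_{y\in P}$ of $\C^P$ have the \emph{change-of-basis matrix} $C_{xy}\coloneqq\langle a_x,b_y\rangle$. For $I,J\subseteq P$ we put
$$
E_I\coloneqq\sum_{x\in I}|a_x\rangle\langle a_x|,\qquad
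F_J\coloneqq\sum_{y\in J}|b_y\rangle\langle b_y|,
$$
and let $G_{I,J}$ be the projection onto the span of $\{a_x\mid x\in I^c\}\cup\{b_y\mid y\in J\}$. In particular, $G_{I,J}\geq E_{I^c}$ and $G_{I,J}\geq F_J$.

\section{Refined majorization from a rank bound}\label{sec:main}

The LU-hypothesis enters only through the following observation:

\begin{lemma}\label{lem:rank}
If $C\in\LU$, then all down-sets $I,J\subseteq P$ satisfy
\begin{equation}\label{eq:rank}
\rank{G_{I,J}}-|I^c|=\rank{C_{I,J}}\leq|I\cap J|.
\end{equation}
\end{lemma}
\begin{proof}
The equality holds because $b_y$ equals $\sum_{x\in I}C_{xy}a_x$ modulo the span of $\{a_x\mid x\in I^c\}$. Now let $L\in\cL(P)$, $U\in\cU(P)$, $x\in I$ and $y\in J$. If $L_{xz}U_{zy}\neq0$, then $z\leq x$ and $z\leq y$, so $z\in I\cap J$. Hence $(LU)_{I,J}=L_{I,I\cap J}\,U_{I\cap J,J}$ has rank at most $|I\cap J|$. An upper bound on the rank is preserved under limits.
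\end{proof}

We can now prove the main result of \cite{GW}.

\begin{theorem}[Eigenvalues of a sum, {\cite[Thm.1]{GW}}]\label{thm:lambda}
Consider two orthonormal bases with $C\in\LU$, order-decreasing functions $\alpha,\beta:P\to\R$, and the matrices
\begin{equation}\label{eq:AB}
A=\sum_{x\in P}\alpha(x)|a_x\rangle\langle a_x|,\qquad
B=\sum_{y\in P}\beta(y)|b_y\rangle\langle b_y|.
\end{equation}
Then $\lambda(A+B)\prec\lambda(D_{\alpha+\beta})\prec\lambda(A)+\lambda(B)$.
\end{theorem}
\begin{proof}
Let $Q$ be a projection of rank $k\in[d]$. For down-sets $I,J$ we have
$$E_I+F_J-\1=F_J-E_{I^c}\leq G_{I,J}-E_{I^c}.$$
The last matrix is positive semidefinite, and its trace is at most $|I\cap J|$ by \Cref{lem:rank}. Therefore
\begin{equation}\label{eq:two}
\tr{Q(E_I+F_J-\1)}\leq|I\cap J|.
\end{equation}
Set $t\coloneqq\lambda_k(D_{\alpha+\beta})$ and consider the down-sets
$$I_s\coloneqq\{\alpha>s\},\qquad J_s\coloneqq\{\beta>t-s\}.$$
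A point $x$ lies in $I_s$ iff $s<\alpha(x)$, and in $J_s$ iff $s>t-\beta(x)$. So for large $m$,
\begin{gather*}
\int_{-m}^m E_{I_s}\,ds=A+m\1,\qquad \int_{-m}^m F_{J_s}\,ds=B+(m-t)\1,\\
\int_{-m}^m|I_s\cap J_s|\,ds=\sum_{x\in P}\max\{\alpha(x)+\beta(x)-t,\,0\}=\lambda_{[k]}(D_{\alpha+\beta})-kt,
\end{gather*}
where the last step uses that $t$ is the $k$'th largest value of $\alpha+\beta$. Inserting $I_s,J_s$ into Eq.(\ref{eq:two}), integrating over $[-m,m]$, and adding $kt$ to both sides gives
\begin{equation}\label{eq:Q}
\tr{Q(A+B)}\leq\lambda_{[k]}(D_{\alpha+\beta}).
\end{equation}
If $Q$ projects onto $k$ leading eigenvectors of $A+B$, the left side is $\lambda_{[k]}(A+B)$. The right side is a sum of $k$ eigenvalues of $A$ and $k$ eigenvalues of $B$, hence at most $\lambda_{[k]}(A)+\lambda_{[k]}(B)$. At $k=d$, each of these three quantities is $\tr{A+B}$.
\end{proof}

A small case, with the poset and spectra of \cite[Ex.1]{GW}, shows where the gain over the classical bound comes from:

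\begin{example}
Let $P=\{p,q,r\}$ have $p<r$ and $q<r$ as its only strict relations, and let $\alpha=(3,4,0)$, $\beta=(4,3,0)$. For $k=1$ we have $t=7$. The sets $I_s$ and $J_s$ are both nonempty only for $3<s<4$, where they equal $\{q\}$ and $\{p\}$. They are thus always disjoint, so that $E_{I_s}+F_{J_s}\leq\1$ whenever $C\in\LU$. This integrates to $A+B\leq7\cdot\1$, while $\lambda_1(A)+\lambda_1(B)=8$.
\end{example}

The step from eigenvalues to singular values is essentially the Cauchy--Schwarz argument of \cite{GW}. We include it for completeness.

\begin{theorem}[Singular values of a sum, {\cite[Thm.2]{GW}}]\label{thm:sigma}
Let $A=VD_\alpha W$ and $B=\tilde VD_\beta\tilde W$ with unitaries $V,W,\tilde V,\tilde W$ and order-decreasing $\alpha,\beta:P\to[0,\infty)$. If both $V^*\tilde V$ and $W\tilde W^*$ lie in $\LU$, then
$$\sigma(A+B)\prec_w\lambda(D_{\alpha+\beta})\prec\sigma(A)+\sigma(B).$$
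\end{theorem}
\begin{proof}
All vectors $u,v$ satisfy
$$2|\langle u,Av\rangle|=2\big|\langle D_\alpha^{1/2}V^*u,D_\alpha^{1/2}Wv\rangle\big|\leq\langle u,VD_\alpha V^*u\rangle+\langle v,W^*D_\alpha Wv\rangle,$$
and likewise for $B$. Sum both inequalities over $k$ leading pairs $(u_i,v_i)$ of left and right singular vectors of $A+B$. With $Q$ and $Q'$ the projections onto the spans of the $u_i$ and the $v_i$, this gives
$$2\sigma_{[k]}(A+B)\leq\tr{Q\big(VD_\alpha V^*+\tilde VD_\beta\tilde V^*\big)}+\tr{Q'\big(W^*D_\alpha W+\tilde W^*D_\beta\tilde W\big)}.$$
The two sums have the change-of-basis matrices $V^*\tilde V$ and $W\tilde W^*$, so Eq.(\ref{eq:Q}) bounds each trace by $\lambda_{[k]}(D_{\alpha+\beta})$. The second relation is the one in \Cref{thm:lambda}.
\end{proof}

For products, we integrate the projections $G_{I,J}$ themselves:

\begin{theorem}[Singular values of a product, {\cite[Thm.3]{GW}}]\label{thm:Horn}
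Let $A=VD_\alpha W$ and $B=\tilde VD_\beta\tilde W$ with unitaries $V,W,\tilde V,\tilde W$ and order-decreasing $\alpha,\beta:P\to[0,\infty)$. If $W\tilde V$ lies in $\LU$, then, with $*$ denoting the entrywise product,
$$\sigma(AB)\prec_{\log}\lambda(D_{\alpha\beta})\prec_{\log}\sigma(A)*\sigma(B).$$
\end{theorem}
\begin{proof}
The entries of each of the three vectors multiply to $|\det(AB)|$. The second relation holds since a product of $k$ singular values of a matrix is at most the product of its $k$ largest ones. It remains to compare the first two vectors at a fixed $k\in[d]$.

Replacing $A$ by $W^*D_\alpha W$ and $B$ by $\tilde VD_\beta\tilde V^*$ preserves $\sigma(AB)$ and brings $A,B$ into the form of Eq.(\ref{eq:AB}) with $C=W\tilde V$. Since we can add $\varepsilon>0$ to $\alpha$ and $\beta$ and let $\varepsilon\to0$, we may assume $\alpha,\beta>0$. After rescaling $\alpha$, we may also assume $\lambda_k(D_{\alpha\beta})=1$. Using the down-sets $I_s\coloneqq\{\alpha^{-2}\leq s\}$ and $J_s\coloneqq\{\beta^2>s\}$, define
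$$G_s\coloneqq G_{I_s,J_s},\qquad N\coloneqq\int_0^\infty G_s\,ds,\qquad \mu\coloneqq\max\{\alpha^{-2},\beta^2\}.$$
The projections $G_s$ decrease with $s$ and eventually vanish. Integrating $G_s\geq E_{I_s^c}$ and $G_s\geq F_{J_s}$ gives $N\geq A^{-2}$ and $N\geq B^2$, and therefore
\begin{equation}\label{eq:ANA}
ANA\geq\1,\qquad ANA\geq(AB)(AB)^*.
\end{equation}
By \Cref{lem:rank}, $\rank{G_s}\leq|I_s^c\cup J_s|=|\{\mu>s\}|$. For $s=\lambda_i(D_\mu)$, the kernel of $G_s$ thus has codimension less than $i$. Every unit vector $v$ in this kernel satisfies $\langle v,Nv\rangle=\int_0^s\langle v,G_rv\rangle\,dr\leq s$, so the min-max principle yields $\lambda_i(N)\leq\lambda_i(D_\mu)$. Hence $\det N\leq\prod_x\mu(x)$, and Eq.(\ref{eq:ANA}) gives
\begin{align*}
\prod_{i=1}^k\sigma_i(AB)^2&\leq\prod_{i=1}^k\lambda_i(ANA)\leq\det(ANA)\\
&\leq\prod_{x\in P}\max\{1,\alpha(x)\beta(x)\}^2=\prod_{i=1}^k\lambda_i(D_{\alpha\beta})^2,
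\end{align*}
where the last step uses $\lambda_k(D_{\alpha\beta})=1$.
\end{proof}

\emph{Remark:} The matrix $N$ is the supremum of $A^{-2}$ and $B^2$ in Olson's spectral order \cite{Ols}. This supremum has been used in majorization theory in \cite[Sec.6]{And} and \cite{BL}, and its eigenvalues are counted through ranks of spectral projections in \cite{AL}. The proof above relies on no result from these works.

\section{Application to tensor products}\label{sec:apps}

The applications in \cite{GW} depend only on the statements of the three theorems, so they carry over unchanged. We recall one deduction from there, in order to give a complete elementary proof of the relation that started the subject \cite{Alh,AKP}.

\begin{corollary}[Sums of two tensor products, {\cite[Cor.2]{GW}}]\label{cor:tensor}
All matrices $A_i,B_i\in\C^{d_i\times d_i}$ satisfy
$$\sigma\Big(\bigotimes_{i=1}^nA_i+\bigotimes_{i=1}^nB_i\Big)\prec_w\Big(\bigotimes_{i=1}^n\sigma(A_i)+\bigotimes_{i=1}^n\sigma(B_i)\Big)^{\downarrow},$$
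where $\downarrow$ denotes decreasing rearrangement. For positive semidefinite matrices, the relation holds with $\lambda$ and $\prec$ in place of $\sigma$ and $\prec_w$.
\end{corollary}
\begin{proof}
Order $P=[d_1]\times\cdots\times[d_n]$ componentwise. Tensoring singular value decompositions of the factors gives decompositions as in \Cref{thm:sigma}, with the order-decreasing functions $\alpha(x)=\prod_i\sigma_{x_i}(A_i)$ and $\beta(x)=\prod_i\sigma_{x_i}(B_i)$. Both $V^*\tilde V$ and $W\tilde W^*$ then have the form $\bigotimes_iC_i$. Gaussian elimination needs no pivoting on a dense set of matrices, so each $C_i$ is a limit of ordinary LU-products $L_iU_i$. As $\bigotimes_iL_i\in\cL(P)$ and $\bigotimes_iU_i\in\cU(P)$, \Cref{thm:sigma} applies. In the positive semidefinite case, $\sigma=\lambda$ and the entries on both sides sum to the same trace.
\end{proof}

\section{Discussion}

In \cite{GW} it is suggested that weaker assumptions on $C$ could be useful. The proofs above identify the weakest ones under which the relations hold for all admissible $\alpha,\beta$.

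For \Cref{thm:Horn}, the exact condition is that $\rank{C_{I,J}}\leq|I\cap J|$ for all down-sets $I,J$. It is sufficient because the proof uses nothing else. For necessity, take $\alpha,\beta$ to be the indicator functions of $I,J$. Then $\sigma(AB)$ has $\rank{C_{I,J}}$ nonzero entries, and $\log$-majorization allows at most $|I\cap J|$.

For \Cref{thm:lambda}, the exact condition has the trace norm in place of the rank:
\begin{equation}\label{eq:tracenorm}
\|C_{I,J}\|_1\leq|I\cap J|\quad\text{for all down-sets }I,J.
\end{equation}
Indeed, $E_I+F_J$ has the same nonzero eigenvalues as the Gram matrix
$$\begin{pmatrix}\1&C_{I,J}\\ (C_{I,J})^*&\1\end{pmatrix},$$
so the positive eigenvalues of $E_I+F_J-\1$ are the nonzero singular values of $C_{I,J}$. Hence Eq.(\ref{eq:tracenorm}) is equivalent to Eq.(\ref{eq:two}) holding for all projections $Q$ and all down-sets, which is all that the proof uses. Conversely, if $C_{I,J}$ has rank $k\geq1$, the majorization relation for the indicator functions of $I,J$ gives
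$$\|C_{I,J}\|_1=\lambda_{[k]}(E_I+F_J)-k\leq\lambda_{[k]}(D_{\alpha+\beta})-k\leq|I\cap J|.$$

\end{document}
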